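\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\vr}[1]{\mathsf{#1}}
\newcommand{\prog}[1]{\mathcal{#1}}
\newcommand{\FF}[1]{\mathcal{F}_{#1}}
\newcommand{\A}[1]{\mathbf{A}_{#1}}
\newcommand{\add}[2]{$#1 \mathrel{{+}{=}} #2$}
\newcommand{\sub}[2]{$#1 \mathrel{{-}{=}} #2$}
\newcommand{\swap}[2]{\textbf{swap}~$#1, #2$}
\newcommand{\lp}{\textbf{loop}\quad}
\newcommand{\Test}{\textnormal{\textsc{Test}}}
\newcommand{\Move}{\textnormal{\textsc{Move}}}
\newenvironment{program}[1]
  {\par\medskip\noindent\begin{minipage}{\linewidth}%
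   \underline{\textbf{#1:}}\begin{algorithmic}[1]}
  {\end{algorithmic}\end{minipage}\par\medskip}

\title{Ackermannian lower bound for Petri nets reachability\\ without amplifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reachability in Petri nets, or in vector addition systems with states, has been
known since 2021 to be Ackermann-complete. Lasota simplified the proof of the
lower bound and showed that the problem is hard for the fast-growing class
$\FF k$ in dimension $3k+2$, for every $k\geq 3$. Later constructions have
lowered the dimension further.

We give a shorter proof of Lasota's theorem, with no multipliers, amplifiers or
recursively defined programs. The reduction outputs one explicit program, which
plays a game with coins and then spends its winnings on zero tests. Both phases
are checked by the same macro, consisting of two loops, and correctness follows
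from one invariant. Without any optimisation the program has $2k+5\leq 3k+2$
counters.
\end{abstract}

\section{Introduction}

A \emph{vector addition system with states} (VASS) is a finite automaton whose
transitions increment and decrement nonnegative counters, but cannot test them
for zero. The number of counters is its \emph{dimension}. The model is
equivalent to Petri nets, and its \emph{reachability problem} is to decide if
two given configurations are connected by a run. This paper is about proving
that the problem is hard.

\paragraph{History of the problem.}
Lipton~\cite{Lipton} proved that the problem needs exponential space, and
Mayr~\cite{Mayr} that it is decidable. In 2019 Leroux and Schmitz~\cite{LS}
obtained an Ackermannian upper bound, and Czerwi\'nski, Lasota, Lazi\'c, Leroux
and Mazowiecki~\cite{CLLLM} a non-elementary lower bound. Two years later the gap
was closed by Czerwi\'nski and Orlikowski~\cite{CO} and, independently, by
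Leroux~\cite{L}. Their proofs give hardness for the $k$th fast-growing class
$\FF k$ in dimensions $6k$ and $4k+5$, respectively.

Lasota~\cite{Las} simplified the first of these proofs and reached dimension
$3k+2$. Leroux~\cite{L2} then reached $2k+4$. His result was recast in the
framework of~\cite{CO,Las}, and improved to $2k+3$, by Czerwi\'nski, Jecker,
Lasota, Leroux and Orlikowski~\cite{CJLLO}. A recent preprint~\cite{WT} announces
dimension $2k+1$ for $k\geq 4$. We know this last result only by its statement,
and make no comparison with its proof.

\paragraph{Our contribution.}
We give a simpler proof of the main theorem of~\cite{Las}. The closest earlier
proofs, and the simplest we know, are those of~\cite{Las,CJLLO}. They consist of
a transformation that eliminates zero tests, a base \emph{amplifier} (a program
that turns a supply of zero tests into a larger one), and a transformation that
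lifts an amplifier for a function to an amplifier for its iterate. Each part has
its own specification and correctness proof. The proof of~\cite{L2} has no
lifting, but uses one mechanism to evaluate a fast-growing function and another
to simulate zero tests.

Our construction is a six-line program that uses two five-line macros. Only one
of the macros checks anything, and every possible error of a run shows up as an
inexact execution of that macro. Fast-growing functions play no part in the
soundness proof. The only external result we use is the textbook simulation of
Turing machines by two-counter machines. We do not improve on the best known
dimension.

\section{The reachability problem}\label{sec:reach}

We fix the notation, which mostly follows~\cite{Las}, state the results, and
describe the idea of the proof.

\paragraph{Counter programs.}
A \emph{program} is a numbered list of commands of the forms \add{\vr x}{1},
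\sub{\vr x}{1} and \textbf{goto} $L$ \textbf{or} $L'$. Counters range over $\N$,
so decrementing a counter of value $0$ blocks the run. A \emph{program with zero
tests} may also use the command \textbf{zero?}~$\vr x$, which blocks unless
$\vr x=0$. Programs without zero tests and with $d$ counters are a syntax for
VASS of dimension $d$.

We abbreviate $m$ increments by \add{\vr x}{m}, and $m$ decrements by
\sub{\vr x}{m}. Two further constructs are expressible by jumps: \textbf{loop}
repeats the rest of its line any number of times, possibly zero, and \textbf{or}
chooses one of several subprograms. An \emph{execution} is a run that goes from
the first line to the end of the program. It is a \emph{zeroing run} if all
counters are $0$ both at its start and at its end.

\begin{quote}
\textsc{Reachability problem}\\
\textbf{Input:} A program without zero tests.\\
\textbf{Question:} Does it have a zeroing run?
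\end{quote}
In~\cite{Las} the input also specifies which counters must finally be $0$. Our
problem is the special case where all of them must, so its hardness carries over.

\paragraph{Fast-growing hierarchy.}
For $i,n\geq 1$ let
\[
\A 1(n)=2n, \qquad \A{i+1}(n)=\A i^{\,n}(1),
\]
where the superscript denotes iteration. These functions are increasing,
$n<\A i(n)\leq\A{i+1}(n)$, and $\A 2(n)=2^n$. Hence
\begin{equation}\label{eq:exp}
\A k(n+1)=\A{k-1}(\A k(n))\geq 2^{\A k(n)} \qquad\text{for } k\geq 3.
\end{equation}
Let $\mathcal{FF}_i$ be the class of functions computable in time $\A i^{\,m}(n)$
for some constant $m$. The class $\FF k$ consists of the problems decidable in
time $\A k(p(n))$ for some $p\in\mathcal{FF}_{k-1}$. As usual, $\FF k$-hardness
refers to many-one reductions in $\mathcal{FF}_{k-1}$~\cite{Schmitz}.

\paragraph{The lower bound.}
Since $2k+5\leq 3k+2$ for $k\geq 3$, and unused counters do no harm, the
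following statement contains \cite[main theorem]{Las}.

\begin{theorem}\label{thm:main}
For every $k\geq 3$, reachability is $\FF k$-hard for programs with $2k+5$
counters, and hence for programs with $3k+2$ counters.
\end{theorem}

We derive it in Section~\ref{sec:hard} from the next theorem, which is proved in
Section~\ref{sec:sim}.

\begin{theorem}\label{thm:sim}
Given $k,n\geq 1$ and a two-counter program $\prog P$ with zero tests, one can
compute in elementary time a program $\prog P'$ with $2k+5$ counters and without
zero tests, such that:
\begin{enumerate}
\item[(a)] if $\prog P$ has a zeroing run with at most $\A k(n)$ zero tests, then
$\prog P'$ has a zeroing run;
\item[(b)] if $\prog P'$ has a zeroing run, then so does $\prog P$.
\end{enumerate}
\end{theorem}

\paragraph{Idea of the proof.}
Take a pool of counters with sum $s$, and two more counters $\vr b$ and
$\vr d=(2^{\vr b}-1)\cdot s$. Think of $\vr b$ as a number of coins. For one coin,
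a macro moves units from $\vr d$ into the pool. It can at most double $s$, and it
can do so only if the tested counters are $0$. Thus $\vr d$ can be emptied only if
all tests are correct. This mechanism is not ours. It descends from the ratio
technique of~\cite{CLLLM} and from Lasota's idea of paying for boundedly many tests
on unbounded counters~\cite{Las}. Its exponential form, and the idea of gaining
coins by dividing $s$, come from~\cite{L2,CJLLO}. The two loops of our macro are
essentially the first half of the zero test of~\cite{CJLLO}.

We use $k+1$ such pairs $(\vr b_i,\vr d_i)$, with $\vr d_i$ belonging to the pools
of all higher levels. To achieve Ackermannian growth, the coins won at the lowest
level have to be passed repeatedly to higher levels. Copying them would need its
own loops and its own verification. Our simplification is to \emph{exchange the
names} of two pairs instead, which is done in the finite control and cannot go
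wrong. It remains to check one halving, and that the levels in between are empty.
A single call of the macro checks both.

Evaluating a fast-growing function by a single loop that rewrites a vector follows
Schnoebelen~\cite{Schn} and Leroux~\cite{L2}, and tracking errors by their level
also follows~\cite{L2}. Our rewriting rule is a variant of the game with coins and
boxes from the 2010 International Mathematical Olympiad~\cite{IMO}.

\section{Swaps and coins}\label{sec:swaps}

\paragraph{Swaps.}
We allow ourselves the command \swap{\vr u}{\vr v}, which exchanges the values of
two counters, and does nothing if $\vr u$ and $\vr v$ are the same counter. It can
be removed by the folklore device of storing a renaming in the control.

\begin{claim}\label{cl:swap}
A program with swaps and $d$ counters can be turned into a program without swaps,
with the same counters and $O(d!)$ times larger, which has a zeroing run if and
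only if the original one does.
\end{claim}
\begin{proof}
For each permutation $\sigma$ of the counters make a copy of the program, with
every counter $\vr z$ replaced by $\sigma(\vr z)$. In this copy, implement the
original command \swap{\vr u}{\vr v} by a jump to the next command in the copy for
$\sigma\circ(\vr u\;\vr v)$. Start in the copy for the identity, and let every copy
finish with a jump to a common end. Runs of the two programs agree up to
permutations of counters, and these fix the zero valuation.
\end{proof}

\paragraph{The game.}
Fix $k\geq 1$. A \emph{position} is a vector
$\beta=(\beta_0,\ldots,\beta_k)\in\N^{k+1}$, giving the numbers of coins in boxes
$0,\ldots,k$. For $1\leq i\leq k$, \emph{move $i$} is \emph{legal} if $\beta_i>0$
and $\beta_j=0$ for all $0<j<i$. The move takes one coin from box $i$, adds two
coins to box $0$, and then exchanges the contents of boxes $0$ and $i-1$. We write
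$0^i$ for a sequence of $i$ zeros.

\begin{lemma}\label{lem:game}
Let $1\leq i\leq k$, $n\geq 1$ and $\gamma\in\N^{k-i}$. Some sequence of legal
moves leads from $(0^i,n,\gamma)$ to a position $(B,0^i,\gamma)$ with
$B\geq\A i(n)$.
\end{lemma}
\begin{proof}
We use induction on $i$. For $i=1$, playing move $1$ exactly $n$ times gives
$B=2n$. For $i+1$, and any $a\geq 0$ and $m\geq 1$, move $i+1$ followed by the
moves given by the induction hypothesis yields
\[
(a,0^i,m,\gamma)\ \longrightarrow\ (0^i,a+2,m-1,\gamma)\ \longrightarrow^*\
(a',0^i,m-1,\gamma), \qquad a'\geq\A i(a+2).
\]
Doing this $n$ times, starting from $a=0$ and $m=n$, gives
$B\geq\A i^{\,n}(2)\geq\A{i+1}(n)$.
\end{proof}

\section{A doubling zero test}\label{sec:test}

\paragraph{Pools.}
Our $2k+5$ counters are $\vr x,\vr y,\vr c$, and $\vr b_i,\vr d_i$ for each
\emph{level} $i=0,\ldots,k$. For $0\leq i\leq k+1$, the $i$th \emph{pool} is
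\[
\vr C_i=\{\vr x,\vr y,\vr c\}\cup\{\vr d_j : j<i\},
\]
and $s_i$ denotes the sum of the counters in $\vr C_i$.

\begin{definition}
The \emph{excess} at level $i$ is the integer
\[
e_i\ =\ \vr d_i-(2^{\vr b_i}-1)\cdot s_i\ =\ s_{i+1}-2^{\vr b_i}\cdot s_i .
\]
A valuation is \emph{balanced} if $e_0=\ldots=e_k=0$.
\end{definition}

\paragraph{The macro.}
For a level $i$ and three distinct counters $\vr u,\vr v,\vr w\in\vr C_i$, the
following macro is meant to check that \emph{all} counters of $\vr C_i$ other than
$\vr u$ and $\vr v$ are $0$.

\begin{program}{$\Test_i(\vr u,\vr v,\vr w)$}
\State \lp \sub{\vr u}{1} \quad \add{\vr w}{2} \quad \sub{\vr d_i}{1}
\State \swap{\vr u}{\vr w}
\State \lp \sub{\vr v}{1} \quad \add{\vr w}{1} \quad \add{\vr u}{1} \quad \sub{\vr d_i}{1}
\State \swap{\vr v}{\vr w}
\State \sub{\vr b_i}{1}
\end{program}

\noindent
We call an execution of the macro \emph{exact} if it doubles $s_i$.

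\begin{lemma}\label{lem:test}
The macro $\Test_i(\vr u,\vr v,\vr w)$ has the following properties.
\begin{enumerate}
\item[(i)] Every execution preserves $e_j$ for all $j>i$. It preserves $e_i$ if it
is exact, and strictly increases $e_i$ otherwise.
\item[(ii)] An exact execution starts with all counters of
$\vr C_i\setminus\{\vr u,\vr v\}$ equal to $0$. Its only effect is to decrement
$\vr b_i$ and to move from $\vr d_i$ to $\vr u$ an amount equal to the initial
value of $s_i$.
\item[(iii)] If all counters of $\vr C_i\setminus\{\vr u,\vr v\}$ are $0$,
$\vr b_i>0$ and $e_i=0$, then an exact execution exists.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u,v,b,s$ be the initial values of $\vr u,\vr v,\vr b_i,s_i$, and let the two
loops be iterated $p$ and $q$ times. Then $p\leq u$ and $q\leq v$. Each iteration
takes one unit from $\vr d_i$ and increases $s_i$ by one, while the swaps preserve
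$s_i$. So $s_i$ grows by
\begin{equation}\label{eq:pq}
p+q\ \leq\ u+v\ \leq\ s,
\end{equation}
and $s_j$, $\vr b_j$, $e_j$ are unchanged for $j>i$. The excess $e_i$ grows by
\[
2^{b}s-2^{b-1}(s+p+q)\ =\ 2^{b-1}(s-p-q).
\]
The execution is exact if and only if $p+q=s$, which proves (i).

In an exact execution both inequalities in~\eqref{eq:pq} are equalities. Thus the
rest of the pool, including $\vr w$, is initially $0$, and $p=u$, $q=v$. Lines 1--4
then transform $(\vr u,\vr v,\vr w)$ as follows, which proves (ii):
\[
(u,v,0)\to(0,v,2u)\to(2u,v,0)\to(2u+v,0,v)\to(2u+v,v,0).
\]
Under the assumptions of (iii) we have $\vr d_i=(2^b-1)s\geq s=u+v$, so this
execution does not block.
\end{proof}

\section{Simulating many zero tests (Proof of Theorem~\ref{thm:sim})}\label{sec:sim}

\paragraph{The construction.}
The counters $\vr b_0,\ldots,\vr b_k$ are the boxes of the game. Move $i$, for
$1\leq i\leq k$, is implemented by the macro below. It halves $\vr c$ and doubles
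$s_i$. The ratio of the two thus grows four times, which is worth two coins.

\begin{program}{$\Move_i$}
\State \lp \sub{\vr c}{2} \quad \add{\vr y}{1} \quad \add{\vr d_0}{1}
\State $\Test_i(\vr d_0,\vr y,\vr c)$
\State \swap{\vr c}{\vr y}
\State \add{\vr b_0}{2}
\State \swap{\vr b_0}{\vr b_{i-1}} \quad \swap{\vr d_0}{\vr d_{i-1}}
\end{program}

Let $\vr x,\vr y$ be the counters of $\prog P$. As in~\cite{Las}, we let them draw
on a common budget $\vr c$. The program $\widehat{\prog P}$ arises from $\prog P$
by the following replacements, and by the same ones with $\vr x$ and $\vr y$
interchanged:
\begin{center}
\begin{tabular}{l|l}
in $\prog P$ & in $\widehat{\prog P}$\\ \hline
\add{\vr x}{1} & \add{\vr x}{1} \quad \sub{\vr c}{1}\\
\sub{\vr x}{1} & \sub{\vr x}{1} \quad \add{\vr c}{1}\\
\textbf{zero?}~$\vr x$ & $\Test_0(\vr c,\vr y,\vr x)$
\end{tabular}
\end{center}
The whole program guesses $\vr c$, plays the game, simulates $\prog P$, and spends
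the coins that remain:

\begin{program}{Program $\prog Q$}
\State \add{\vr b_k}{n} \quad \add{\vr c}{1} \quad \add{\vr d_k}{2^n-1}
\State \lp \add{\vr c}{1} \quad \add{\vr d_k}{2^n-1}
\State \lp $\Move_1$ \textbf{or} $\ldots$ \textbf{or} $\Move_k$
\State $\widehat{\prog P}$
\State \lp $\Test_0(\vr c,\vr y,\vr x)$
\State \lp \sub{\vr c}{1}
\end{program}

\noindent
We obtain $\prog P'$ from $\prog Q$ by Claim~\ref{cl:swap}. It has
$O\big((2k+5)!\cdot(|\prog P|+k+2^n)\big)$ commands and is computable in time
polynomial in this bound. It suffices to prove (a) and (b) for $\prog Q$.

\paragraph{Correctness.}
We divide runs of lines 3--5 of $\prog Q$ into \emph{steps}. A step of level
$i\geq 1$ is an execution of $\Move_i$. A step of level $0$ is the simulation of
one command of $\prog P$ in line 4, or one iteration of line 5. A step is
\emph{exact} unless it contains an inexact execution of $\Test_i$. Outside of
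$\Test_i$, a step of level $i$ preserves $s_i$ and does not touch
$\vr b_j,\vr d_j$ for $j\geq i$. So Lemma~\ref{lem:test}(i) gives, for any initial
valuation:

\begin{claim}\label{cl:step}
A step of level $i$ preserves $e_j$ for all $j>i$. It preserves $e_i$ if it is
exact, and strictly increases $e_i$ otherwise.
\end{claim}

For a position $\beta$ and $N\geq 1$, let $\langle\beta,N\rangle$ be the unique
balanced valuation with $(\vr b_0,\ldots,\vr b_k)=\beta$, $\vr c=N$ and
$\vr x=\vr y=0$. In this valuation all $s_j$ are positive, and hence
\begin{equation}\label{eq:empty}
\vr d_j=0\iff\beta_j=0 .
\end{equation}
Started from the zero valuation, lines 1--2 of $\prog Q$ produce precisely the
valuations $\langle(0^k,n),N\rangle$ for $N\geq 1$.

\begin{claim}\label{cl:move}
The macro $\Move_i$ has an exact execution from $\langle\beta,N\rangle$ if and only
if $N$ is even and move $i$ is legal in $\beta$. Every such execution ends in
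$\langle\beta',N/2\rangle$, where $\beta'$ is the result of the move.
\end{claim}
\begin{proof}
Line 1 of the macro preserves $e_i=0$ and $\vr x=0$. By
Lemma~\ref{lem:test}(ii) and (iii), line 2 can be executed exactly if and only if
$\beta_i>0$ and the counters $\vr c$ and $\vr d_j$, for $0<j<i$, are $0$ after
line 1. By~\eqref{eq:empty}, this means that the move is legal and that line 1 was
iterated $N/2$ times.

In this case initially $s_i=s_1=2^{\beta_0}N$. After line 3 we therefore have
$s_i=2^{\beta_0+2}\cdot N/2$, of which $N/2$ is in $\vr c$ and the rest in
$\vr d_0$. Lines 4--5 put this rest in $\vr d_{i-1}$ and leave the position
$\beta'$ in the boxes. We check that the final valuation is balanced. For $j<i-1$
we have $\vr b_j=\vr d_j=0$, so $e_j=0$. Next, $s_{i-1}=N/2$ and
$\vr b_{i-1}=\beta_0+2$, so $e_{i-1}=0$. For $j\geq i$ we have $e_j=0$ by
Claim~\ref{cl:step}.
\end{proof}

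\begin{example}
For $k=2$, $n=1$ and $N=8$, exact steps turn one coin into four:
\[
\begin{array}{l|c|cc|cc|cc}
 & \vr c & \vr b_0 & \vr d_0 & \vr b_1 & \vr d_1 & \vr b_2 & \vr d_2\\ \hline
\text{initially}      & 8 & 0 & 0  & 0 & 0  & 1 & 8\\
\text{after } \Move_2 & 4 & 0 & 0  & 2 & 12 & 0 & 0\\
\text{after } \Move_1 & 2 & 2 & 6  & 1 & 8  & 0 & 0\\
\text{after } \Move_1 & 1 & 4 & 15 & 0 & 0  & 0 & 0
\end{array}
\]
\end{example}

The key observation is that an error may pass to a higher level, but never
disappears.

\begin{claim}\label{cl:exact}
In a zeroing run of $\prog Q$ all steps are exact.
\end{claim}
\begin{proof}
Call a valuation \emph{$i$-spoiled} if $e_i>0$ and $e_j=0$ for all $j>i$. Such a
valuation has $\vr d_i\geq e_i>0$.

As long as the steps are exact, the valuation between steps is balanced: by
Claim~\ref{cl:move} in line 3, and by Claim~\ref{cl:step} in lines 4--5. Suppose
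that some step is inexact. We show that from then on, after every step,
\begin{center}
\emph{the valuation is $i$-spoiled, where $i$ is the highest level of an inexact
step so far.}
\end{center}
By Claim~\ref{cl:step}, this holds after the first inexact step, and is preserved
by steps of level at most $i$. Consider a step of level $j>i$. It belongs to
line 3, hence so do all earlier steps, and $i\geq 1$. Thus
$\vr d_i\in\vr C_j\setminus\{\vr d_0,\vr y\}$. This counter is positive, and line 1
of $\Move_j$ does not touch it, so the step is inexact by
Lemma~\ref{lem:test}(ii). By Claim~\ref{cl:step} it ends in a $j$-spoiled
valuation, as required.

Consequently some $\vr d_i$ is positive after line 5. Line 6 does not change it,
so the run is not zeroing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
(a) Let $\pi$ be a zeroing run of $\prog P$ with $m\leq\A k(n)$ zero tests, and let
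$N\geq 1$ bound $\vr x+\vr y$ along $\pi$. By Lemma~\ref{lem:game}, some $\ell$
legal moves lead from $(0^k,n)$ to $(B,0^k)$ with $B\geq m$. In lines 1--2 we choose
$\vr c=2^\ell N$. By Claim~\ref{cl:move}, line 3 can then reach
$\langle(B,0^k),N\rangle$, where $\vr b_j=\vr d_j=0$ for all $j\geq 1$.

Next we follow $\pi$ in line 4 and iterate line 5 exactly $B-m$ times, using exact
steps only. The sum $s_0=\vr c+\vr x+\vr y$ is at least $N$ between steps, so no
decrement of $\vr c$ that accompanies an increment of $\vr x$ or $\vr y$ blocks.
Before each of the $B$ tests the tested counter is $0$, $\vr b_0>0$, and $e_0=0$ by
Claim~\ref{cl:step}, so Lemma~\ref{lem:test}(iii) applies. Afterwards
$\vr x=\vr y=\vr b_0=0$, and hence $\vr d_0=e_0=0$. Line 6 empties $\vr c$.

(b) Consider a zeroing run of $\prog Q$. All its steps are exact by
Claim~\ref{cl:exact}, so by Claim~\ref{cl:move} it enters line 4 with
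$\vr x=\vr y=0$. By Lemma~\ref{lem:test}(ii), every execution of $\Test_0$ finds the
tested counter equal to $0$, and changes neither $\vr x$ nor $\vr y$. Thus the steps
of line 4, restricted to $\vr x$ and $\vr y$, form an execution of $\prog P$. It is
a zeroing run, because lines 5--6 leave $\vr x$ and $\vr y$ unchanged.
\end{proof}

\section{Hardness (Proof of Theorem~\ref{thm:main})}\label{sec:hard}

We use the classical simulation of Turing machines by two counters, which encodes
the tape by numbers and then these numbers by a product of prime powers
(\cite[Ch.~14]{Minsky}, see also~\cite{FMR}). We need it in the following form.
\begin{quote}
For every deterministic Turing machine $T$ there is a constant $r$ such that, given
a word $w$, one can compute in elementary time a two-counter program $\prog P_w$
with zero tests satisfying the following. If $T$ does not accept $w$, then
$\prog P_w$ has no execution from the zero valuation. If $T$ accepts $w$ within
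$t>|w|$ steps, then it has one of length at most $\A 2^{\,r}(t)$.
\end{quote}
We append to $\prog P_w$ two loops that decrement its counters, so that every
execution from the zero valuation extends to a zeroing run with the same number of
zero tests.

Fix $k\geq 3$ and a problem in $\FF k$, decided by a machine $T$ in time
$\A k(p(|w|))$, where $p\in\mathcal{FF}_{k-1}$. Given $w$, put
$n=p(|w|)+|w|+r$, and let $\prog P'$ be the program that Theorem~\ref{thm:sim}
yields for $k$, $n$ and $\prog P_w$. It is computed in time elementary in
$\A{k-1}^{\,m}(|w|)$, for some constant $m$. As $\A{k-1}\geq\A 2$, the map
$w\mapsto\prog P'$ belongs to $\mathcal{FF}_{k-1}$.

If $T$ accepts $w$, then it does so within $t=\A k(n-r)>|w|$ steps.
By~\eqref{eq:exp} we have $\A 2^{\,r}(t)\leq\A k(n)$, so $\prog P_w$ has a zeroing
run with at most $\A k(n)$ zero tests, and $\prog P'$ has a zeroing run by (a).
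Conversely, if $\prog P'$ has a zeroing run, then so does $\prog P_w$ by (b), and
$T$ accepts $w$. Theorem~\ref{thm:main} follows. \qed

\section{Final remarks}

The price of our simplification is the factor $(2k+5)!$ in the size of $\prog P'$,
whereas the construction of~\cite{Las} is polynomial in $k$. In
Theorem~\ref{thm:main} this factor is a constant. It is also harmless in unbounded
dimension: Theorem~\ref{thm:sim} is uniform in $k$, so the argument of
Section~\ref{sec:hard} with $k=n$ gives \textsc{Ackermann}-hardness under the usual
primitive-recursive reductions.

For $k\geq 2$, two optimisations of the kind used in~\cite{Las,CJLLO} recover the
dimension $2k+3$ of~\cite{CJLLO}. First, $\vr b_k$ is never swapped and never
exceeds $n$, so it can be stored in the control. Second, $\prog Q$ uses $\vr b_1$
only up to line 3 and $\vr x$ only after it, so these counters can be identified,
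provided that zeroing runs still leave line 3 with $\vr b_1=0$. They do. At that
point $\vr d_1,\ldots,\vr d_k$ are $0$, as they are not used later. By the proof of
Claim~\ref{cl:exact} all steps so far were exact, and so~\eqref{eq:empty} applies.

These savings also remove the exponential dependence on $n$. They leave room for
one more level within $2k+5$ counters, and
$\A{k+1}(\lceil\log_2 n\rceil+1)\geq\A k(n)$. Using the parameters $k+1$ and
$\lceil\log_2 n\rceil+1$ in place of $k$ and $n$, we obtain Theorem~\ref{thm:sim}
with running time polynomial in $n$ and $|\prog P|$, for every fixed $k$.

Like the constructions of~\cite{L2,CJLLO}, ours spends two counters on each level
of the hierarchy. We do not know whether one would suffice.

\end{document}
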